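\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Fake nodes and rational homology balls]{Fake nodes, Tjurina numbers, and rational homology balls for Gorenstein threefold singularities}
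\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B07, 14J17, 32S30, 32S55}

\keywords{Gorenstein threefold singularity, Milnor fiber, rational homology ball, simple elliptic singularity, smoothing component}

\begin{abstract}
The dimension \(\tau\) of a smoothing component is at most the Milnor number \(\mu\) for Gorenstein normal surface singularities and for isolated complete intersections of positive dimension. We show that this inequality fails for Gorenstein threefolds. We construct a weighted homogeneous canonical Gorenstein threefold singularity of multiplicity six with a smoothing whose Milnor fiber is diffeomorphic to that of a node, although its smoothing component has dimension at least three. We also show that \(\tau-\mu\) is unbounded among weighted homogeneous canonical Gorenstein threefold singularities. Finally, we construct infinitely many rational homology balls with trivial canonical bundle that fill links of non-terminal threefold singularities. If \(f\) is a simple elliptic polynomial of degree \(d\) and \(n\) is prime to \(d\), then \(f+w^n=0\) deforms to a threefold with \(\mu/2\) nodes whose small resolutions are rational homology balls. The deformation comes from an isogeny of degree \(n\).
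\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns smoothings of isolated Gorenstein singularities of dimension three. In dimension two, the Milnor number of a Gorenstein smoothing bounds the dimension of its component, the Milnor fiber recognizes the node, and no nearby fiber of a Gorenstein singularity has a resolution that is a rational homology ball. We show that all three statements are false in dimension three.

Let \((V,0)\) be a normal isolated singularity of dimension \(m\). A \emph{smoothing component} is an irreducible component \(C\) of the base of a semi-universal deformation over which the general fiber is smooth. Write \(M_C\) for its Milnor fiber, and put
\[
 \mu_C=b_m(M_C),\qquad \tau_C=\dim C.
\]
As in Wahl~\cite{Wahl2015}, we call these the Milnor and Tjurina numbers of the smoothing. A \emph{node} is an ordinary double point.

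\subsection{Milnor and Tjurina numbers}

The inequality
\begin{equation}\label{eq:mu-tau}
 \mu_C\geq\tau_C
\end{equation}
holds for isolated complete intersections of positive dimension by Looijenga--Steenbrink~\cite{LooijengaSteenbrink1985}. It is an equality for the weighted homogeneous ones by Greuel~\cite{Greuel1980}. Wahl proved \eqref{eq:mu-tau}, with equality exactly in the weighted homogeneous case, for all Gorenstein normal surface singularities~\cite{Wahl1985}. He also proved it in every dimension for Gorenstein quotients of hypersurface smoothings by finite groups acting freely off the origin~\cite[Theorem~5.2]{Wahl2015}. See Greuel~\cite{Greuel2020} for a survey.

Park--Shin~\cite{ParkShin2026} recently established the corresponding inequality \(1+\mu\geq\tau\) for \(\Q\)-Gorenstein smoothings of non-Gorenstein surface singularities. They deduced Wahl's conjecture that a surface singularity with a rational homology disk smoothing is weighted homogeneous. Beke--Park--Shin--Stipsicz~\cite{BPSS2026} gave another proof of that conjecture.

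For threefolds that are not Gorenstein, \(\mu\) does not control \(\tau\). Building on computations of Damon--Pike~\cite{DamonPike2014}, Fr\"uhbis-Kr\"uger--Zach~\cite{FKZ2021} found Cohen--Macaulay singularities of codimension two with unbounded \(\tau\) and Milnor fiber homotopy equivalent to \(S^2\). Our first result shows that \eqref{eq:mu-tau} fails for Gorenstein threefolds as well, and already when \(\mu=1\).

\begin{maintheorem}[Theorem~\ref{thm:fake}]\label{main:fake}
Let \(V\) be the variety of complex \(3\times3\) matrices \(x=(x_{ij})\) such that
\[
 \rank x\leq1,\qquad \tr x=0,\qquad x_{21}+x_{32}+x_{13}^2=0.
\]
Then \((V,0)\) is a weighted homogeneous isolated canonical Gorenstein threefold singularity of multiplicity six. It has a smoothing component \(C\) such that \(M_C\) is diffeomorphic to \(S^3\times D^3\) and \(\tau_C\geq3\).
\end{maintheorem}

The Milnor fiber of a threefold node is the disk cotangent bundle of \(S^3\), which is \(S^3\times D^3\). Thus \((V,0)\) has the link and a Milnor fiber of a node, and we call it a \emph{fake node}. The next result shows that no additive constant repairs \eqref{eq:mu-tau}.

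\begin{maintheorem}[Theorem~\ref{thm:unbounded}]\label{main:unbounded}
For every \(k\geq2\), there is a weighted homogeneous isolated canonical Gorenstein threefold singularity with a smoothing component \(C\) such that
\[
 \mu_C=4k-3,\qquad \tau_C\geq6k-5,\qquad b_2(M_C)=2.
\]
\end{maintheorem}

For \(k\geq3\), the dimension of this component exceeds the sum of all Betti numbers of its Milnor fiber.

\subsection{Rational homology balls}

A hypersurface singularity has no rational homology disk smoothing. In dimension three, however, a nearby fiber with nodes has small resolutions, and their exceptional curves can be torsion in homology. Such a resolution is a complex manifold with trivial canonical bundle and strictly pseudoconvex boundary, and it fills the link.

Let \(f(x,y,z)\) be a weighted homogeneous polynomial with an isolated critical point, whose weights and degree \((\wt x,\wt y,\wt z;d)\) are
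\begin{equation}\label{eq:types}
 (1,1,1;3),\qquad(1,1,2;4),\qquad\text{or}\qquad(1,2,3;6).
\end{equation}
We call \(f\) a \emph{simple elliptic polynomial} of degree \(d\). These polynomials define the singularities \(\widetilde E_6,\widetilde E_7,\widetilde E_8\) of Saito~\cite{Saito1974}.

\begin{maintheorem}[Theorem~\ref{thm:balls}]\label{main:balls}
Let \(f\) be a simple elliptic polynomial of degree \(d\), let \(n\geq2\), and let \(\mu\) be the Milnor number of \(V=\{f+w^n=0\}\subset\C^4\). If \(\gcd(n,d)=1\), then \((V,0)\) has a deformation whose general fiber has exactly \(\mu/2\) singular points, all of them nodes. Every small resolution \(N\) of this fiber is simply connected, and its only nonzero reduced integral homology group is \(H_2(N)\), which has order \(n\). If \(\gcd(n,d)>1\), the link of \((V,0)\) bounds no rational homology ball.
\end{maintheorem}

For example, the link of \(x^3+y^3+z^3+w^n=0\) bounds such a ball whenever \(3\nmid n\). For \(n>d\) the central singularity is not terminal, while the nearby fibers are; see Remark~\ref{rem:crepant}.

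\begin{remark*}
These results do not extend the classification of \cite{ParkShin2026,BPSS2026} to threefolds. In particular, we do not decide whether an isolated Gorenstein threefold singularity can have a rational homology disk smoothing in the usual sense; see Fern\'andez de Bobadilla--Koll\'ar~\cite{BobadillaKollar2012} for the role of such smoothings. The balls in Theorem~\ref{main:balls} contain compact curves, so they are not Milnor fibers. Theorems~\ref{main:fake} and~\ref{main:unbounded} show that the question cannot be settled by proving \eqref{eq:mu-tau} for all Gorenstein threefold singularities.
\end{remark*}

\subsection{Methods of proof}

The first two theorems start from the cone \(K\) over the del Pezzo surface of degree six. It is a hyperplane section both of the cone over \((\PP^1)^3\) and of the cone over the flag threefold, and it has two smoothing components; see Altmann~\cite{Altmann1997}.

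For Theorem~\ref{main:fake}, we degenerate the del Pezzo surface inside the flag threefold until it acquires an \(A_2\)-point. The limit is the Peterson variety of \(\mathrm{SL}_3\); see Kostant~\cite{Kostant1996}. As in the classical constructions of Iomdin and L\^e, one term of higher order makes the singularity of the cone isolated. The resulting singularity deforms to \(K\), which we then smooth by means of \((\PP^1)^3\). The two vanishing cycles of the \(A_2\)-point cancel the second homology of the Milnor fiber of \(K\), while the two parameters of the \(A_2\)-point enlarge the smoothing component. Theorem~\ref{main:unbounded} uses cyclic covers of \(K\) and a calculation of the Kodaira--Spencer map.

For Theorem~\ref{main:balls}, we use Looijenga's description of the deformations of a simple elliptic singularity by invariant theta functions~\cite{Looijenga1976,Looijenga1978}. An isogeny induces a map between two such deformation spaces. The pullback of one discriminant is the other discriminant times a square, and the square produces the nodes. This is an elliptic counterpart of Chmutov's use of Chebyshev and folding polynomials~\cite{Chmutov1992}. The statement was suggested by the centers of Sklyanin algebras at points of finite order, computed by Smith--Tate~\cite{SmithTate1994}, and by the deformations of these algebras studied by Etingof--Ginzburg~\cite{EtingofGinzburg2010}. The proof uses no noncommutative algebra.

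\subsection*{Organization}

Section~\ref{sec:cone} recalls facts about smoothing components and computes the topology of one smoothing of \(K\). Sections~\ref{sec:fake} and~\ref{sec:covers} prove Theorems~\ref{main:fake} and~\ref{main:unbounded}. Section~\ref{sec:balls} proves Theorem~\ref{main:balls} and is independent of Sections~\ref{sec:fake} and~\ref{sec:covers}. Spaces are complex analytic, and homology has integer coefficients.

\section{Smoothing components and the sextic cone}\label{sec:cone}

\subsection{Representatives and Milnor fibers}\label{sec:representatives}

Let \((V,0)\) be a normal isolated threefold singularity, with semi-universal deformation \(\mathcal V\to B\). We cut the fibers by a small closed ball and then shrink \(B\). The resulting map is proper, and every fiber \(\overline V_b\) is smooth along the boundary sphere and transverse to it. We may assume that the irreducible components of \(B\) correspond to those of the germ \((B,0)\), so that there are finitely many.

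The points of a smoothing component \(C\) with singular fiber form a proper analytic subset. Its complement in \(C\) is connected. Hence all smooth fibers over \(C\) are diffeomorphic to one compact manifold with boundary, which is \(M_C\).

We use openness of versality; see Greuel--Lossen--Shustin~\cite[Theorem~II.1.17]{GLS2007}. It says that, for sufficiently small representatives, the germ \((\mathcal V,p)\to(B,b)\) is a versal deformation of \((\overline V_b,p)\) for every singular point \(p\) of every fiber. In particular, every smoothing of \((\overline V_b,p)\) is induced by a holomorphic arc in \(B\) through \(b\).

A Milnor fiber \(M\) is a Stein domain of dimension three, so it has a handle decomposition with indices at most three. Dually, \(M\) is obtained from its boundary by attaching handles of index at least three. Therefore
\begin{equation}\label{eq:pi-one}
 \pi_1(\partial M)\simeq\pi_1(M).
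\end{equation}

\subsection{The cone over the sextic del Pezzo surface}\label{sec:sextic}

Let \(P=(\PP^1)^3\subset\PP^7\) be the Segre threefold, and let
\[
 \mathcal K\subset\C^2\otimes\C^2\otimes\C^2
\]
be its affine cone. Since \(P\) is arithmetically Cohen--Macaulay and \(\omega_P=\OO_P(-2)\), the cone \(\mathcal K\) is Gorenstein. Let \(\ell_1\) be a general linear form, and put
\[
 D=P\cap\{\ell_1=0\},\qquad K=\mathcal K\cap\{\ell_1=0\}.
\]
Then \(D\) is the anticanonically embedded del Pezzo surface of degree six, and \(K\) is the cone over \(D\). This surface is unique up to isomorphism. It is toric, and \(h^0(D,\Theta_D)=2\).

Write \(H_2(D)=\Pic D=\langle h,e_1,e_2,e_3\rangle\), with \(K_D=-3h+e_1+e_2+e_3\). The three projections of \(P\) restrict to the three conic bundles of \(D\), with fiber classes \(h-e_i\). The classes of square \(-2\) in \(K_D^\perp\) are the \(e_i-e_j\) with \(i\ne j\) and \(\pm(h-e_1-e_2-e_3)\). Consequently,
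\[
 \Lambda=\langle e_1-e_2,\ e_2-e_3\rangle
\]
is the only sublattice of \(K_D^\perp\) of type \(A_2\).

The function \(\ell_1\colon\mathcal K\to\C\) is a smoothing of \(K\). Its Milnor fiber \(M_K\) is the complement in \(P\) of an open tubular neighborhood of \(D\). The boundary \(L_K\) of \(M_K\) is the link of \(K\), a circle bundle over \(D\) with Euler class \(\pm K_D\).

\begin{lemma}\label{lem:cone}
The manifolds \(L_K\) and \(M_K\) are simply connected, and
\[
 H_2(M_K)\simeq\Z^2,\qquad H_3(M_K)\simeq\Z.
\]
The bundle projection identifies \(H_2(L_K)\) with \(K_D^\perp\). Under this identification, the map \(H_2(L_K)\to H_2(M_K)\) restricts to an isomorphism \(\Lambda\to H_2(M_K)\).
\end{lemma}

\begin{proof}
The surface \(D\) is simply connected and \(K_D\cdot e_1=-1\). Hence \(L_K\) is simply connected, and so is \(M_K\) by \eqref{eq:pi-one}. The Gysin sequence of the circle bundle identifies \(H_2(L_K)\) with \(K_D^\perp\).

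The odd homology of \(P\) and \(D\) vanishes. The Gysin sequence of \(D\subset P\) therefore gives exact sequences
\[
 H_4(P)\to H_2(D)\to H_3(M_K)\to0,\qquad
 0\to H_2(M_K)\to H_2(P)\to H_0(D).
\]
The image of \(H_4(P)\) is spanned by the classes \(h-e_i\), so \(H_3(M_K)\simeq\Z\). Identify \(H_2(P)\) with \(\Z^3\) by the degrees on the three factors. Then \(H_2(M_K)\) is the subgroup of vectors with coordinate sum zero.

The map \(L_K\to M_K\subset P\) is homotopic to \(L_K\to D\subset P\). Since \(e_j\cdot(h-e_i)=\delta_{ij}\), the generators \(e_1-e_2\) and \(e_2-e_3\) of \(\Lambda\) map to \((1,-1,0)\) and \((0,1,-1)\). These vectors form a basis of \(H_2(M_K)\).
\end{proof}

\section{A fake node}\label{sec:fake}

Let \(\mathcal N\) be the variety of traceless \(3\times3\) matrices of rank at most one. Writing \(x_{ij}=u_iv_j\) identifies it with the affine cone over the flag threefold
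\[
 F=\{u_1v_1+u_2v_2+u_3v_3=0\}\subset\PP^2\times\PP^2.
\]
The threefold \(F\subset\PP^7\) is arithmetically Cohen--Macaulay of degree six, with \(\omega_F=\OO_F(-2)\). Thus \(\mathcal N\) is Gorenstein. For \(s=(s_1,s_2)\in\C^2\), put
\begin{gather*}
 \ell_s=x_{21}+x_{32}+s_1x_{23}+s_2x_{13},\\
 E_s=F\cap\{\ell_s=0\},\qquad V_s=\mathcal N\cap\{\ell_s+x_{13}^2=0\},\qquad V=V_0.
\end{gather*}
The projectivized tangent cone of \((V_s,0)\) is \(E_s\).

\begin{theorem}\label{thm:fake}
The germ \((V,0)\) is a weighted homogeneous isolated canonical Gorenstein threefold singularity of multiplicity six. It has a smoothing component \(C\) such that \(M_C\) is diffeomorphic to \(S^3\times D^3\) and \(\dim C\geq3\).
\end{theorem}

The proof is completed in Section~\ref{sec:proof-fake}.

\subsection{The tangent cones and a simultaneous resolution}

\begin{lemma}\label{lem:sections}
Every singular point of \(E_s\) satisfies \(x_{13}\ne0\). The surface \(E_s\) is smooth if \(4s_1^3\ne27s_2^2\). Otherwise it has exactly one singular point, of type \(A_2\) if \(s=0\) and of type \(A_1\) if \(s\ne0\).
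\end{lemma}

\begin{proof}
At a singular point, the differential of \(\ell_s=u_2v_1+u_3v_2+s_1u_2v_3+s_2u_1v_3\) equals \(\lambda\) times that of \(\sum_iu_iv_i\), for some \(\lambda\in\C\). That is,
\[
 (u_2,\ u_3,\ s_2u_1+s_1u_2)=\lambda(u_1,u_2,u_3),\qquad
 (s_2v_3,\ v_1+s_1v_3,\ v_2)=\lambda(v_1,v_2,v_3).
\]
If \(u_1=0\) then \(u=0\), and if \(v_3=0\) then \(v=0\). Hence \(x_{13}=u_1v_3\ne0\).

On the chart \(u_1=v_3=1\), we have \(v_1=-u_2v_2-u_3\), and \(u_2,u_3,v_2\) are coordinates on \(F\). In these coordinates,
\[
 \ell_s=(v_2-u_2)(u_3-u_2^2)-(u_2^3-s_1u_2-s_2).
\]
The functions \(v_2-u_2\), \(u_3-u_2^2\), \(u_2\) are also coordinates on the chart. We obtain the semi-universal deformation of an \(A_2\)-point, and the remaining assertions follow.
\end{proof}

The blowup \(\widetilde{\mathcal N}\) of the vertex of \(\mathcal N\) is the total space of \(\OO_F(-1)\). Let \(Y_s\subset\widetilde{\mathcal N}\) be the strict transform of \(V_s\). Its intersection with the zero section is \(E_s\).

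\begin{lemma}\label{lem:resolution}
The germ \((V,0)\) is a weighted homogeneous isolated Gorenstein singularity of multiplicity six, and \(Y_0\to V\) is a crepant resolution. In particular, \((V,0)\) is canonical.
\end{lemma}

\begin{proof}
The weights \(\wt x_{ij}=5+i-j\) are positive and define an action of \(\C^*\) on \(\mathcal N\). The function \(\ell_0+x_{13}^2\) has weight six. As a Cartier divisor in \(\mathcal N\), the variety \(V\) is Gorenstein. Its multiplicity is \(\deg E_0=6\).

Suppose that \(x\ne0\) is a singular point of \(V\). The differential of \(\ell_0+x_{13}^2\) at \(x\) is that of \(\ell_s\) for \(s=(0,2x_{13})\). Thus \(x\) is a critical point of \(\ell_s\) on \(\mathcal N\). Euler's identity gives \(\ell_s(x)=0\), so \([x]\) is a singular point of \(E_s\). By Lemma~\ref{lem:sections}, \(x_{13}\ne0\). But then \(4s_1^3\ne27s_2^2\), and \(E_s\) is smooth. This contradiction shows that the singularity is isolated.

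In terms of a local fiber coordinate \(\rho\) on \(\OO_F(-1)\), the equation of \(Y_s\) is
\begin{equation}\label{eq:strict}
 \ell_s+\rho\,x_{13}^2=0.
\end{equation}
Hence \(Y_0\) is smooth at the smooth points of \(E_0\). At the singular point of \(E_0\), the derivative of \eqref{eq:strict} with respect to \(\rho\) is nonzero. Thus \(Y_0\) is smooth. The exceptional divisor of \(\widetilde{\mathcal N}\) has discrepancy one, and the equation of \(V\) vanishes on it to order one. Adjunction shows that \(Y_0\to V\) is crepant.
\end{proof}

Let \(\mathcal V\to B\) be a representative of the semi-universal deformation of \((V,0)\), as in Section~\ref{sec:representatives}. Over a small ball \(T\subset\C^2\), the family \((V_s)\) is induced by a holomorphic map
\[
 \kappa\colon(T,0)\to(B,0).
\]
We use \(\overline V_s=\overline V_{\kappa(s)}\) as the compact representative of \(V_s\), and write \(\overline Y_s\) for its inverse image in \(Y_s\). By \eqref{eq:strict} and Lemma~\ref{lem:resolution}, the \(\overline Y_s\) form a smooth proper family of manifolds with boundary after shrinking \(T\). In particular, the origin is the only singular point of \(\overline V_s\). Put
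\[
 T^\circ=\{s\in T:4s_1^3\ne27s_2^2\}.
\]

\begin{lemma}\label{lem:nearby}
Let \(s\in T^\circ\), with \(T\) sufficiently small.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an isomorphism \((V_s,0)\simeq(K,0)\). It induces an isomorphism \(E_s\simeq D\).
\item The manifold \(\overline Y_s\) is simply connected, and \(H_i(\overline Y_s,E_s)=0\) for \(i\ne3\). The boundary map carries \(H_3(\overline Y_s,E_s)\) isomorphically onto \(\Lambda\subset H_2(E_s)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The surface \(E_s\) is a smooth del Pezzo surface of degree six, and its normal bundle in \(Y_s\) is \(\OO(-1)=\omega_{E_s}\). By Grauert~\cite[\S4]{Grauert1962}, a compact smooth divisor \(E\) with negative normal bundle \(\nu\) has a neighborhood isomorphic to a neighborhood of the zero section of \(\nu\), provided that
\[
 H^1(E,\nu^{-j})=H^1(E,\Theta_E\otimes\nu^{-j})=0\qquad(j\geq1).
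\]
Here \(\Theta_{E_s}(j)\simeq\Omega^1_{E_s}(j+1)\). Both groups vanish by Bott vanishing for ample line bundles on toric varieties~\cite[Theorem~9.3.1]{CLS2011}. Contracting \(E_s\) proves (i).

(ii) Let \(\mathcal E\subset\mathcal Y\) be the total spaces over \(T\) of the families \(E_s\subset\overline Y_s\). For small representatives, both \(\overline Y_0\) and \(\mathcal E\) deformation retract onto \(E_0\). The family \(\mathcal Y\to T\) is a trivial fiber bundle. Thus the inclusions of \(\overline Y_s\) and \(\mathcal E\) into \(\mathcal Y\) are homotopy equivalences, and we may replace the pair \((\overline Y_s,E_s)\) by \((\mathcal E,E_s)\).

By Lemma~\ref{lem:sections}, the only singular point of \(E_0\) has type \(A_2\). Up to homotopy, \(\mathcal E\) is therefore obtained from \(E_s\) by attaching two \(3\)-cells along a basis of vanishing cycles of this point. These cycles span a lattice of type \(A_2\) in \(H_2(E_s)\). They lie in the chart \(x_{13}\ne0\), on which the canonical bundle is trivial, so they are orthogonal to \(K_{E_s}\). Their span is therefore \(\Lambda\).
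\end{proof}

\subsection{The Milnor fiber}

\begin{proposition}\label{prop:fiber}
For every \(s\in T^\circ\), the point \(\kappa(s)\) lies on a smoothing component whose Milnor fiber is diffeomorphic to \(S^3\times D^3\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nearby}(i) and openness of versality, there is an arc in \(B\) through \(\kappa(s)\) that induces the smoothing \(\ell_1\colon\mathcal K\to\C\) at the singular point of \(\overline V_s\). The arc lies in some irreducible component of \(B\). Its general fiber is smooth and is diffeomorphic to
\[
 M=W\cup_{L_K}M_K,
\]
where \(W\) is the complement of an open tubular neighborhood of \(E_s\) in \(\overline Y_s\).

\emph{The homotopy type.} Since \(L_K\), \(E_s\), and \(\overline Y_s\) are simply connected, van Kampen's theorem shows that \(W\) is simply connected. Together with Lemma~\ref{lem:cone}, it then shows that \(M\) is simply connected. By excision,
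\[
 H_i(M,M_K)\simeq H_i(W,L_K)\simeq H_i(\overline Y_s,E_s).
\]
These groups vanish for \(i\ne3\). By Lemma~\ref{lem:nearby}(ii), the boundary map carries \(H_3(W,L_K)\) isomorphically onto \(\Lambda\subset K_D^\perp=H_2(L_K)\). Lemma~\ref{lem:cone} now shows that
\[
 H_3(M,M_K)\to H_2(M_K)
\]
is an isomorphism. The sequence of the pair \((M,M_K)\) gives \(H_2(M)=0\) and \(H_3(M)\simeq H_3(M_K)\simeq\Z\). Hence \(M\) is homotopy equivalent to \(S^3\).

\emph{The diffeomorphism type.} Since \(M\) is a simply connected \(6\)-manifold, the Whitney trick represents a generator of \(\pi_3(M)\) by an embedded sphere. Its normal bundle is trivial because \(\pi_2(\mathrm{SO}(3))=0\). Remove an open tubular neighborhood of this sphere. What remains is a simply connected cobordism from \(S^3\times S^2\) to \(\partial M\), whose homology relative to \(S^3\times S^2\) vanishes by excision. Both ends are simply connected, by \eqref{eq:pi-one}. The \(h\)-cobordism theorem~\cite[Theorem~9.1]{Milnor1965} shows that the cobordism is a product. Thus \(M\) is diffeomorphic to \(S^3\times D^3\).
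\end{proof}

\subsection{Proof of Theorem~\ref{thm:fake}}\label{sec:proof-fake}

\begin{proof}
The first assertion is Lemma~\ref{lem:resolution}.

Suppose that \(\kappa(s)=0\). Then \((V_s,0)\simeq(V,0)\), so the projectivized tangent cones \(E_s\) and \(E_0\) are isomorphic. Lemma~\ref{lem:sections} gives \(s=0\). Thus \(\kappa\) is a finite map germ, and its image has dimension two.

Let \(C_1,\dots,C_q\) be the smoothing components whose Milnor fiber is diffeomorphic to \(S^3\times D^3\). By Proposition~\ref{prop:fiber}, the closed analytic subsets \(\kappa^{-1}(C_i)\) of \(T\) cover \(T^\circ\). Since \(T\) is a connected manifold, one of them equals \(T\). Let \(C\) be the corresponding component. Every fiber over \(\kappa(T)\) is singular, so \(\kappa(T)\) lies in a proper analytic subset of \(C\). Hence \(\dim C\geq3\).
\end{proof}

\section{Cyclic covers and large smoothing components}\label{sec:covers}

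We keep the notation of Section~\ref{sec:sextic}. Choose a second general linear form \(\ell_2\), so that \(\ell_1,\ell_2\) span a Lefschetz pencil on \(P\) in which both \(\ell_1=0\) and \(\ell_2=0\) are smooth members. For \(k\geq2\), put
\[
 X_k=\{(x,g)\in\mathcal K\times\C:\ \ell_1(x)=0,\ \ell_2(x)=g^k\}.
\]
This is the cyclic cover of \(K\) of degree \(k\) branched along \(\ell_2=0\), and
\begin{equation}\label{eq:free}
 \OO_{X_k,0}=\bigoplus_{i=0}^{k-1}g^i\,\OO_{K,0}.
\end{equation}

The branch divisor is smooth away from the origin, so \(X_k\) has an isolated singularity. It is Gorenstein, being a Cartier divisor in \(K\times\C\), and hence normal. It is weighted homogeneous for \(\wt x=k\) and \(\wt g=1\). A homogeneous generator of \(\omega_K\) has degree one in \(x\). By adjunction, \(\omega_{X_k}\) has a generator of weight \(k+1-k=1\). A weighted homogeneous isolated Gorenstein singularity is rational, and hence canonical, when this weight is positive; see Flenner~\cite{Flenner1981}.

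\begin{theorem}\label{thm:unbounded}
The singularity \((X_k,0)\) has a smoothing component \(C\) with
\[
 b_2(M_C)=2,\qquad b_3(M_C)=4k-3,\qquad\dim C\geq6k-5.
\]
\end{theorem}

\subsection{An effectively parametrized family}

The linear vector fields tangent to \(K\) form a space of dimension three: modulo the Euler field, this space is \(H^0(D,\Theta_D)\). Applying these fields to \(\ell_2\) gives a subspace \(J\) of the seven-dimensional space of linear forms on \(K\). It contains \(\ell_2\) and has dimension at most three. Choose a four-dimensional space \(J'\) of linear forms on \(\C^8\) whose restriction to \(K\) is injective and meets \(J\) only in zero. Consider the family
\begin{equation}\label{eq:family}
 \ell_1=\sum_{i=0}^{k-1}a_ig^i,\qquad
 \ell_2-g^k=\sum_{i=0}^{k-2}h_ig^i
 \qquad(a_i\in\C,\ h_i\in\C\oplus J')
\end{equation}
of subvarieties of \(\mathcal K\times\C\). It is flat near the origin, since \(\mathcal K\times\C\) is Cohen--Macaulay and \(X_k\) has codimension two in it. Its base is a vector space of dimension \(k+5(k-1)=6k-5\).

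\begin{lemma}\label{lem:KS}
The Kodaira--Spencer map of \eqref{eq:family} at the origin is injective.
\end{lemma}

\begin{proof}
Suppose that \((a_i,h_i)\) defines a trivial first-order deformation. The punctured germ \(U=X_k\setminus\{0\}\) is a submanifold of the smooth locus of \(\mathcal K\times\C\). The two equations trivialize its normal bundle, and the right sides of \eqref{eq:family} define a section of this bundle. Since the induced deformation of \(U\) is trivial, the section lifts to a section of the tangent bundle of \(\mathcal K\times\C\) along \(U\). By normality, the lift is given by \(\xi\in\OO_{X_k,0}^{\oplus8}\) and \(\eta\in\OO_{X_k,0}\). Thus \(\xi\) is tangent to \(\mathcal K\) along \(U\), and
\begin{equation}\label{eq:lift}
 \ell_1(\xi)=\sum_{i=0}^{k-1}a_ig^i,\qquad
 \ell_2(\xi)-kg^{k-1}\eta=\sum_{i=0}^{k-2}h_ig^i.
\end{equation}

Write \(\xi=\sum_{i<k}g^i\xi_i\) with \(\xi_i\in\OO_{K,0}^{\oplus8}\), using \eqref{eq:free}. Tangency to \(\mathcal K\) is expressed by linear equations whose coefficients are linear forms in \(x\). Hence every homogeneous component of every \(\xi_i\) is tangent to \(\mathcal K\) along \(K\setminus\{0\}\).

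In particular, the vector \(\xi_i(0)\) belongs to \(T_x\mathcal K\) for every nonzero \(x\in K\). Choose two points of \(D\) that differ in all three factors of \(P\). In a suitable tensor basis \((\epsilon_{abc})\), they are represented by \(\epsilon_{000}\) and \(\epsilon_{111}\). The tangent spaces of \(\mathcal K\) at these points are
\[
 \langle\epsilon_{000},\epsilon_{100},\epsilon_{010},\epsilon_{001}\rangle
 \quad\text{and}\quad
 \langle\epsilon_{111},\epsilon_{011},\epsilon_{101},\epsilon_{110}\rangle.
\]
Their intersection is zero, so \(\xi_i(0)=0\).

The first equation of \eqref{eq:lift} gives \(\ell_1(\xi_i)=a_i\). Evaluating at the origin, we find \(a_i=0\). Therefore each \(\xi_i\) is a vector field on \(K\) that vanishes at the origin. Now
\[
 \OO_{X_k,0}/(g^{k-1})=\bigoplus_{i=0}^{k-2}g^i\,\OO_{K,0}/(\ell_2),
\]
so the second equation gives \(h_i\equiv\ell_2(\xi_i)\) modulo \(\ell_2\). Comparing terms of degree zero and one shows that \(h_i\) has no constant term and that its linear part lies in \(J\). By the choice of \(J'\), we have \(h_i=0\).
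\end{proof}

\subsection{Proof of Theorem~\ref{thm:unbounded}}

\begin{proof}
By Lemma~\ref{lem:KS}, the base of \eqref{eq:family} embeds, as a germ, in the base of the semi-universal deformation. Let \(C\) be an irreducible component containing its image. Then \(\dim C\geq6k-5\).

The subfamily in which only \(a_0\) varies is weighted homogeneous. Its fiber over \(a_0=1\) is
\[
 M=\{(x,g)\in\mathcal K\times\C:\ \ell_1(x)=1,\ \ell_2(x)=g^k\}.
\]
This is the cyclic cover of \(P\setminus D=\mathcal K\cap\{\ell_1=1\}\) branched along the smooth surface \(S=(P\setminus D)\cap\{\ell_2=0\}\). Thus \(M\) is smooth, \(C\) is a smoothing component, and \(M_C\) is homotopy equivalent to \(M\).

The surface \(S\) is the complement of a smooth elliptic curve in a sextic del Pezzo surface, so \(\chi(S)=6\). The function \(\ell_2\colon P\setminus D\to\C\) is the affine part of a Lefschetz pencil. Choose disjoint paths from \(0\) to its critical values. Up to homotopy, \(P\setminus D\) is obtained from \(S\) by attaching one \(3\)-cell along the vanishing cycle of each path; see Lamotke~\cite{Lamotke1981}. Lemma~\ref{lem:cone} gives \(\chi(P\setminus D)=2\), so there are four paths.

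The function \(g\colon M\to\C\) is the base change of \(\ell_2\) under \(g\mapsto g^k\). Each path has \(k\) lifts starting at \(0\), and all of them have the same vanishing cycle in \(S\). Hence \(M\) is obtained from \(S\) by attaching \(4k\) cells of dimension three, with each of the four cycles used \(k\) times. It follows that
\[
 H_1(M)=0,\qquad H_2(M)\simeq H_2(P\setminus D)\simeq\Z^2,\qquad\chi(M)=6-4k.
\]
Therefore \(b_3(M)=3-\chi(M)=4k-3\).
\end{proof}

\section{Isogenies and rational homology balls}\label{sec:balls}

Let \(f\) be a simple elliptic polynomial of degree \(d\). In the three cases of \eqref{eq:types}, put \(r=6,7,8\), respectively. The Milnor number of \(f\) is \(\mu_0=r+2\). The Jacobian algebra of \(f\) is nonzero exactly in degrees \(0,1,\dots,d\), and it is one-dimensional in degrees \(0\) and \(d\). The Milnor number of \(f+w^n\) is \(\mu=(n-1)\mu_0\).

\begin{theorem}\label{thm:balls}
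Let \(n\geq2\) and \(V=\{f+w^n=0\}\subset\C^4\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\gcd(n,d)=1\), then \((V,0)\) has a deformation whose general fiber has exactly \(\mu/2\) singular points, all of them nodes. Every small resolution \(N\) of this fiber is simply connected and has trivial canonical bundle. Moreover, \(H_2(N)\) has order \(n\), and \(H_i(N)=0\) for \(i\ne0,2\).
\item If \(\gcd(n,d)>1\), then the link of \((V,0)\) bounds no rational homology ball.
\end{enumerate}
\end{theorem}

We construct the deformation in Section~\ref{sec:isogeny} and compute the homology in Section~\ref{sec:proof-balls}.

\subsection{Deformations of negative weight}

When \(d=4\) or \(6\), we complete the square and assume that \(f-z^2\) is a polynomial in \(x,y\). Choose monomials \(1,m_1,\dots,m_r\) that form a basis of the part of degree less than \(d\) of the Jacobian algebra. We choose them to include \(x\) and \(y\), and also \(z\) when \(d=3\). Consider the family of affine surfaces
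\begin{equation}\label{eq:unfolding}
 f+\sum_{i=1}^ru_im_i=c
\end{equation}
over \(B_f=\C^{r+1}\), with coordinates \((u,c)\). It is \(\C^*\)-equivariant for the weights
\[
 \wt c=d,\qquad 0<\wt u_i=d-\deg m_i<d.
\]

For general \(u\), the left side of \eqref{eq:unfolding} has \(\mu_0\) nondegenerate critical points with distinct critical values. Hence the reduced equation \(\Delta_f(u,c)\) of the discriminant is monic of degree \(\mu_0\) in \(c\), and it is weighted homogeneous of degree \(d\mu_0\). Let \(Z_f\) be the part of the discriminant lying over the remaining values of \(u\). It has codimension at least two in \(B_f\). Over a point of the discriminant outside \(Z_f\), the fiber has a single singular point. By the Morse lemma with parameters, the family near this point has the form
\begin{equation}\label{eq:morse}
 x_1^2+x_2^2+x_3^2=(\text{unit})\cdot\Delta_f(u,c).
\end{equation}

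Let \(\Gamma\) be the elliptic curve \(f=0\) in the weighted projective plane, with a chosen origin. Every elliptic curve arises in this way for each of the three types; see Saito~\cite{Saito1974}. Let \(Q\) be the positive definite root lattice of type \(E_r\), with Weyl group \(\mathsf W\), and put \(A=\Gamma\otimes Q\). The principal polarization of \(\Gamma\) and the form on \(Q\) define a polarization of \(A\). It is represented by a \(\mathsf W\)-invariant ample line bundle \(\mathcal L\), which we linearize so that \(\mathsf W\) acts trivially on the fiber over \(0\). Put
\[
 \widehat A=\Spec\bigoplus_{j\geq0}H^0(A,\mathcal L^j).
\]
The complement of the vertex in \(\widehat A\) is the complement of the zero section in the total space of \(\mathcal L^{-1}\).

\begin{theorem}[Looijenga~\cite{Looijenga1976,Looijenga1978}]\label{thm:looijenga}
There is a \(\C^*\)-equivariant isomorphism \(\widehat A/\mathsf W\simeq B_f\) that identifies the branch divisor of the quotient map \(q\colon\widehat A\to\widehat A/\mathsf W\) with the discriminant \(\Delta_f=0\).
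\end{theorem}

We describe the ramification of \(q\). Pairing with a root \(\alpha\) is a surjection \(Q\to\Z\), so it induces a homomorphism \(\alpha\colon A\to\Gamma\) with connected fibers. For \(\gamma\in\Gamma\), let \(H_{\alpha,\gamma}\subset\widehat A\) be the cone over \(\alpha^{-1}(\gamma)\). As \(\alpha\) runs over the positive roots and \(\gamma\) over \(\Gamma\), these are distinct prime divisors.

A nontrivial element of \(\mathsf W\) that fixes a divisor of \(\widehat A\) pointwise also fixes a divisor of \(A\) pointwise, so it is a reflection \(s_\alpha\). Since \(\alpha\) is primitive in \(Q\), the fixed locus of \(s_\alpha\) on \(A\) is \(\alpha^{-1}(0)\). This locus is connected and contains \(0\), so \(s_\alpha\) acts trivially on the restriction of \(\mathcal L\) to it. Thus \(q\) has ramification index two along each \(H_{\alpha,0}\) and is unramified along every other divisor. In particular,
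\begin{equation}\label{eq:discriminant}
 \operatorname{div}(\Delta_f\circ q)=2\sum_{\alpha>0}H_{\alpha,0}.
\end{equation}

\subsection{The map induced by an isogeny}\label{sec:isogeny}

Choose an isogeny \(\varphi\colon\Gamma'\to\Gamma\) of degree \(n\), and a simple elliptic polynomial \(f'\) of the same type as \(f\) whose curve is \(\Gamma'\). We use primes for the objects attached to \(f'\). We write \((u,w)\) for the coordinates on \(B_{f'}\), with \(\wt w=d\).

\begin{proposition}\label{prop:isogeny}
There is a finite morphism \(\psi\colon B_{f'}\to B_f\) such that
\[
 \psi(t\cdot b)=t^n\cdot\psi(b)\quad(t\in\C^*),\qquad
 \Delta_f\circ\psi=\Delta_{f'}R^2.
\]
Here \(R\) is a weighted homogeneous polynomial of degree \((n-1)d\mu_0/2\), and the product \(\Delta_{f'}R\) is reduced.
\end{proposition}

\begin{proof}
The isogeny \(\varphi_A=\varphi\otimes1\colon A'\to A\) is \(\mathsf W\)-equivariant. The line bundles \(\varphi_A^*\mathcal L\) and \((\mathcal L')^n\) have the same Chern class, so they differ by an invariant element of \(\Pic^0(A')\simeq\Hom(Q,\Gamma')\). Let \(\theta\colon Q\to\Gamma'\) be an invariant homomorphism. For a root \(\alpha\), choose \(\beta\in Q\) with \((\alpha,\beta)=1\). Then
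\[
 \theta(\alpha)=\theta(\beta)-\theta(s_\alpha\beta)=0.
\]
Hence \(\theta=0\), and \(\varphi_A^*\mathcal L\simeq(\mathcal L')^n\). The two linearizations agree, since both are trivial over \(0\).

Pullback of sections now defines a finite \(\mathsf W\)-equivariant morphism \(\widehat\varphi\colon\widehat A'\to\widehat A\) that multiplies degrees by \(n\). Away from the vertices, it is the fiberwise \(n\)-th power followed by a base change of \(\varphi_A\), so it is \'etale there. By Theorem~\ref{thm:looijenga}, it descends to a finite morphism \(\psi\) with the stated homogeneity.

Since \(\widehat\varphi\) is \'etale in codimension one, \eqref{eq:discriminant} gives
\[
 \operatorname{div}(\Delta_f\circ\psi\circ q')
 =2\sum_{\alpha>0}\ \sum_{\gamma\in\ker\varphi}H'_{\alpha,\gamma}
 =\operatorname{div}(\Delta_{f'}\circ q')+2H,
\]
where \(H\) is the sum of the \(H'_{\alpha,\gamma}\) with \(\alpha>0\) and \(0\ne\gamma\in\ker\varphi\). The divisor \(H\) is reduced and invariant under \(\mathsf W\times\C^*\). It contains no ramification divisor of \(q'\). It is therefore the pullback of a reduced divisor on the affine space \(B_{f'}\) that has no component in common with the discriminant. Take for \(R\) a suitably normalized equation of this divisor. Comparing degrees gives \(2\deg R=nd\mu_0-d\mu_0\).
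\end{proof}

Write \(\psi=(\psi_1,\dots,\psi_r,\psi_0)\), where \(\psi_0\) is the \(c\)-coordinate. For \(u\in\C^r\), define the threefold
\[
 V_u=\Bigl\{(x,y,z,w)\in\C^4:\ f+\sum_{i=1}^r\psi_i(u,w)m_i=\psi_0(u,w)\Bigr\}.
\]

\begin{proposition}\label{prop:nodes}
Suppose that \(\gcd(n,d)=1\). Then \(V_0\simeq V\). For general \(u\), the threefold \(V_u\) has exactly \(\mu/2\) singular points, and they are nodes. They tend to the origin when \(u\) is replaced by \(t\cdot u\) and \(t\to0\).
\end{proposition}

\begin{proof}
The fixed locus of the \(d\)-th roots of unity is the \(w\)-axis in \(B_{f'}\) and the \(c\)-axis in \(B_f\). Since \(n\) is prime to \(d\), the homogeneity of \(\psi\) shows that it maps the first axis into the second. As \(\psi\) is finite and homogeneous,
\[
 \psi(0,w)=(0,aw^n)\quad\text{with }a\ne0.
\]
Rescaling \(w\) identifies \(V_0\) with \(V\).

Since \(\Delta_f\) is monic in \(c\), it follows that \(R(0,w)\) is not identically zero. By homogeneity, \(R\) is a nonzero constant multiple of a monic polynomial in \(w\) of degree \((n-1)\mu_0/2=\mu/2\). The product \(\Delta_{f'}R\) is reduced, so it has only simple roots in \(w\) for general \(u\). Also, \(\psi^{-1}(Z_f)\) has codimension at least two, so it does not meet the line \(\{u\}\times\C\) for general \(u\).

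Fix such a \(u\). A singular point of \(V_u\) is a singular point of a fiber of the function \(w\colon V_u\to\C\). The singular fibers lie over the roots of \(\Delta_{f'}R\), and each has one singular point. By \eqref{eq:morse}, the threefold has there the local equation
\[
 x_1^2+x_2^2+x_3^2=(\text{unit})\cdot\Delta_{f'}(u,w)R(u,w)^2.
\]
Thus \(V_u\) is smooth over the roots of \(\Delta_{f'}\), and it has one node over each root of \(R\).

Finally, multiply the weights of \(x,y,z\) by \(n\). The equation of the total family is then weighted homogeneous in \((x,y,z,w,u)\), with all weights positive. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balls}}\label{sec:proof-balls}

\begin{proof}
Let \(M\) be the Milnor fiber of \(f+w^n\). It is homotopy equivalent to a bouquet of \(\mu\) spheres of dimension three, and its boundary is the link of \((V,0)\). Up to sign, the determinant of the intersection form on \(H_3(M)\) is \(\det(1-\mathsf h)\), where \(\mathsf h\) is the monodromy; see Milnor~\cite[\S8]{Milnor1968}.

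\emph{The intersection form.} The weights of \(x,y,z\) have sum \(d\). Hence the monodromy eigenvalues of \(f\) are the numbers \(\zeta=\exp(2\pi ij/d)\), where \(j\) runs over the degrees of a homogeneous basis of the Jacobian algebra. Every \(d\)-th root of unity occurs, and \(1\) occurs exactly twice. By the Thom--Sebastiani theorem, the eigenvalues of \(\mathsf h\) are the products \(\zeta\xi\) with \(\xi^n=1\) and \(\xi\ne1\). Therefore
\[
 \det(1-\mathsf h)=n^2\prod_{\zeta\ne1}\frac{1-\zeta^n}{1-\zeta},
\]
where the eigenvalues \(\zeta\) are counted with multiplicity.

If \(\gcd(n,d)>1\), this determinant is zero. The link is then not a rational homology sphere, which proves (ii). Suppose that \(\gcd(n,d)=1\). The characteristic polynomial of the monodromy of \(f\) has integer coefficients, so \(\zeta\mapsto\zeta^n\) permutes the eigenvalues and preserves their multiplicities. Thus the intersection form on \(H_3(M)\) has determinant \(n^2\).

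\emph{The vanishing cycles of the nodes.} Put \(\delta=\mu/2\). Let \(X\) be the compact representative of a nearby fiber with \(\delta\) nodes, given by Proposition~\ref{prop:nodes}. Smoothing the nodes gives \(M\), together with disjoint vanishing spheres \(S_1,\dots,S_\delta\). Up to homotopy, \(X\) is obtained from \(M\) by attaching \(4\)-cells along these spheres. Hence there is an exact sequence
\[
 0\to H_4(X)\to\Z^\delta\to H_3(M)\to H_3(X)\to0.
\]
The interior of \(X\) is a Stein space of dimension three, so it has the homotopy type of a complex of dimension at most three by Hamm~\cite{Hamm1983}. Thus \(H_4(X)=0\) and \(H_3(X)\) is free. The classes \(S_i\) therefore extend to a basis \(S_1,\dots,S_\delta,T_1,\dots,T_\delta\) of \(H_3(M)\). The intersection form is alternating and \(S_i\cdot S_j=0\). Its determinant is consequently the square of \(\det(S_i\cdot T_j)\), and
\begin{equation}\label{eq:pfaffian}
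 \lvert\det(S_i\cdot T_j)\rvert=n.
\end{equation}

\emph{The small resolution.} Let \(N\to X\) be a small resolution. Its canonical bundle is the pullback of that of the hypersurface \(X\), so it is trivial. Let \(M^\circ\) be the complement in \(M\) of disjoint open tubular neighborhoods of the \(S_i\). Then \(M\) is obtained from \(M^\circ\) by attaching \(\delta\) copies of \(S^3\times D^3\), and \(N\) is obtained by attaching \(\delta\) copies of \(D^4\times S^2\); see Clemens~\cite{Clemens1983}. The spheres have real codimension three, so \(M^\circ\) is simply connected. By van Kampen's theorem, so is \(N\).

The groups \(H_i(M,M^\circ)\) vanish for \(i\ne3,6\). We obtain \(H_4(M^\circ)=0\) and an exact sequence
\[
 0\to H_3(M^\circ)\to H_3(M)\to\Z^\delta\to H_2(M^\circ)\to0,
\]
whose middle map is intersection with the \(S_i\). By \eqref{eq:pfaffian}, the group \(H_2(M^\circ)\) has order \(n\), and \(H_3(M^\circ)\) is freely generated by parallel copies of the \(S_i\).

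The groups \(H_i(N,M^\circ)\) vanish for \(i\ne4,6\). Hence \(H_2(N)\simeq H_2(M^\circ)\), and there is an exact sequence
\[
 0\to H_4(N)\to\Z^\delta\to H_3(M^\circ)\to H_3(N)\to0.
\]
The middle map sends the standard basis to the classes \(S_i\), so it is an isomorphism. Thus \(H_3(N)=H_4(N)=0\). Finally, \(N\) is simply connected and has nonempty connected boundary. Hence \(H_6(N)=0\), and \(H_5(N)\simeq H^1(N,\partial N)=0\). This proves (i).
\end{proof}

\begin{remark}\label{rem:crepant}
Suppose that \(\gcd(n,d)=1\) and \(n>d\). The weighted blowup of \(V\) with weights \((\wt x,\wt y,\wt z,1)\) has an exceptional divisor of discrepancy \((d+1)-1-d=0\). Thus \((V,0)\) is not terminal, whereas the nodal fiber \(X\) is. Both have the rational intersection cohomology of a point. For \(V\) this holds because the link is a rational homology sphere, and for \(X\) because \(N\to X\) is small. A deformation of a Gorenstein threefold singularity can therefore lose all of its crepant divisors without any change in intersection cohomology.
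\end{remark}

\begin{thebibliography}{99}

\bibitem{Altmann1997}
K.~Altmann, \textit{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997), 443--479.

\bibitem{BPSS2026}
M.~Beke, H.~Park, D.~Shin, and A.~I. Stipsicz, \textit{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem{Chmutov1992}
S.~V. Chmutov, \textit{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem{Clemens1983}
C.~H. Clemens, \textit{Double solids}, Adv. Math. \textbf{47} (1983), 107--230.

\bibitem{CLS2011}
D.~A. Cox, J.~B. Little, and H.~K. Schenck, \textit{Toric Varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{DamonPike2014}
J.~Damon and B.~Pike, \textit{Solvable groups, free divisors and nonisolated matrix singularities II: Vanishing topology}, Geom. Topol. \textbf{18} (2014), 911--962.

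\bibitem{EtingofGinzburg2010}
P.~Etingof and V.~Ginzburg, \textit{Noncommutative del Pezzo surfaces and Calabi--Yau algebras}, J. Eur. Math. Soc. \textbf{12} (2010), 1371--1416.

\bibitem{BobadillaKollar2012}
J.~Fern\'andez de Bobadilla and J.~Koll\'ar, \textit{Homotopically trivial deformations}, J. Singul. \textbf{5} (2012), 85--93.

\bibitem{Flenner1981}
H.~Flenner, \textit{Rationale quasihomogene Singularit\"aten}, Arch. Math. \textbf{36} (1981), 35--44.

\bibitem{FKZ2021}
A.~Fr\"uhbis-Kr\"uger and M.~Zach, \textit{On the vanishing topology of isolated Cohen--Macaulay codimension 2 singularities}, Geom. Topol. \textbf{25} (2021), 2167--2194.

\bibitem{Grauert1962}
H.~Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Greuel1980}
G.-M. Greuel, \textit{Dualit\"at in der lokalen Kohomologie isolierter Singularit\"aten}, Math. Ann. \textbf{250} (1980), 157--173.

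\bibitem{Greuel2020}
G.-M. Greuel, \textit{Deformation and smoothing of singularities}, in \textit{Handbook of Geometry and Topology of Singularities I}, Springer, Cham, 2020; arXiv:1903.03661.

\bibitem{GLS2007}
G.-M. Greuel, C.~Lossen, and E.~Shustin, \textit{Introduction to Singularities and Deformations}, Springer Monographs in Mathematics, Springer, Berlin, 2007.

\bibitem{Hamm1983}
H.~A. Hamm, \textit{Zum Homotopietyp Steinscher R\"aume}, J. Reine Angew. Math. \textbf{338} (1983), 121--135.

\bibitem{Kostant1996}
B.~Kostant, \textit{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight \(\rho\)}, Selecta Math. (N.S.) \textbf{2} (1996), 43--91.

\bibitem{Lamotke1981}
K.~Lamotke, \textit{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{Looijenga1976}
E.~Looijenga, \textit{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

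\bibitem{Looijenga1978}
E.~Looijenga, \textit{On the semi-universal deformation of a simple-elliptic hypersurface singularity. II. The discriminant}, Topology \textbf{17} (1978), 23--40.

\bibitem{LooijengaSteenbrink1985}
E.~Looijenga and J.~H.~M. Steenbrink, \textit{Milnor number and Tjurina number of complete intersections}, Math. Ann. \textbf{271} (1985), 121--124.

\bibitem{Milnor1965}
J.~Milnor, \textit{Lectures on the \(h\)-Cobordism Theorem}, Princeton University Press, Princeton, NJ, 1965.

\bibitem{Milnor1968}
J.~Milnor, \textit{Singular Points of Complex Hypersurfaces}, Annals of Mathematics Studies, no.~61, Princeton University Press, Princeton, NJ, 1968.

\bibitem{ParkShin2026}
H.~Park and D.~Shin, \textit{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.

\bibitem{Saito1974}
K.~Saito, \textit{Einfach-elliptische Singularit\"aten}, Invent. Math. \textbf{23} (1974), 289--325.

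\bibitem{SmithTate1994}
S.~P. Smith and J.~Tate, \textit{The center of the 3-dimensional and 4-dimensional Sklyanin algebras}, \(K\)-Theory \textbf{8} (1994), 19--63.

\bibitem{Wahl1985}
J.~Wahl, \textit{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem{Wahl2015}
J.~Wahl, \textit{Milnor and Tjurina numbers for smoothings of surface singularities}, Algebraic Geometry \textbf{2} (2015), 315--331.

\end{thebibliography}

\end{document}
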